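\documentclass[aps,twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath}
\begin{document}
\title{Resonant Production of TeV Colored Higgsinos in Warped Grand
Unified Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grand unified models in AdS space allow stable colored Higgsinos and Higgs
bosons with TeV masses. Their hadronic production has so far been calculated
as if they were point-like. We obtain the tree-level cross sections with the
whole tower of Kaluza-Klein (KK) gluons included, and show that they exceed
the point-like ones everywhere below the first resonance. For a brane mass
term of order one, the pair threshold lies close to this resonance. With the
bulk coupling favored by unification and a triplet mass of $0.45$ times the KK
gluon mass, the $q\bar q$ rate at the LHC grows by a factor of more than 30.
A dispersion relation gives a similar lower bound that does not depend on the
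width or shape of the resonance. We estimate that the reach with 100 fb$^{-1}$
then moves from just under 2 TeV to about 2.5 TeV.
\end{abstract}
\maketitle

{\it Introduction.}
In a grand unified theory (GUT) based on SU(5) \cite{georgi}, each Higgs
doublet shares a multiplet with a color triplet. The supersymmetric theory
\cite{susy-gut} therefore contains two colored Higgs bosons, $H_C$ and
$\bar H_C$, and a Dirac colored Higgsino $\widetilde h_C$. These particles
mediate proton decay, and so they are usually placed near $10^{16}$ GeV. They
may instead have TeV masses if their couplings to quarks and leptons are
suppressed \cite{dvali}, a possibility that is still being developed
\cite{dvali26}.

Boundary conditions in an extra dimension provide such a suppression
\cite{kawamura}. Goldberger, Nomura and Smith \cite{GNS}, following Pomarol
\cite{pomarol}, built a supersymmetric SU(5) theory in a slice of AdS space
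\cite{RS}. Matter lives on the Planck brane, where the Higgs triplets vanish.
The triplet masses are of order $T=ke^{-\pi kR}\sim$ TeV, where $k$ is the
curvature and $\pi R$ is the length of the extra dimension. A GUT parity makes
the lightest GUT particle stable, and it appears in a detector as a slow
massive charged particle (MCP).

Cheung and Cho \cite{CC1,CC2} calculated the lowest-order QCD production of
the triplets. They found that the LHC with 100 fb$^{-1}$ is sensitive to masses
of almost 2 TeV. Since then the QCD cross sections have been calculated to
higher orders \cite{nnlo}, and the searches have been carried out
\cite{atlas19,run2,atlas26}. A stable scalar with the charges of $H_C$ is
excluded below 1.25 TeV \cite{atlas19}, and the more copiously produced gluino
below 2.1 TeV \cite{atlas26}. Such searches have also been reinterpreted for
color-triplet scalars and fermions in unified models \cite{recast}.

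All of this work uses the cross section of a point-like particle. In the AdS
model, however, the scale $T$ also sets the masses of the Kaluza-Klein (KK)
gluons, and their exchange is of the same order as ordinary gluon exchange.
This was noticed in Ref.~\cite{GNS} for the $X,Y$ bosons, where the effect on
the LHC reach was left as an open question. To our knowledge it has not been
calculated for the colored Higgs fields. The general mechanism is known. Heavy
vector bosons can enhance the production of top partners \cite{partners}, and
Kilic and Okui \cite{KO} studied a color-octet resonance that decays into
stable colored scalars in vectorlike confinement. We also borrow the
holographic method for form factors \cite{adsqcd} and the use of spectral
representations for broad resonances \cite{CH}.

In this Letter, we calculate the production of the colored Higgsinos and Higgs
bosons in the five-dimensional theory. The improvements over
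Refs.~\cite{CC1,CC2} and the later point-like analyses are:
(i) all KK gluons are summed into one form factor,
(ii) this form factor is shown to exceed one below the first resonance,
(iii) two lower bounds on the resonant rate are derived, one of which is
independent of the line shape, and
(iv) the estimated reach increases by up to about $0.55$ TeV.

{\it Spectrum of colored Higgsinos.}
We use the coordinate $z=(T/k)e^{ky}$, which runs from $\epsilon=T/k$ at the
Planck brane to $1$ at the TeV brane. Masses are in units of $T$ unless $T$ is
shown, and positive powers of $\epsilon$ are dropped. The Higgs hypermultiplets
$\{H,H^c\}$ and $\{\bar H,\bar H^c\}$ are given a common bulk mass parameter
$c$. Gauge coupling unification requires $c\ge1/2$ \cite{GNS}. With the fields
rescaled so that their kinetic terms are flat in $z$, the superpotential is
\cite{MP}
\begin{eqnarray}
W&=&\int dz\left[H^c\Big(\partial_z+\frac cz\Big)H
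 +\bar H^c\Big(\partial_z+\frac cz\Big)\bar H\right]\nonumber\\
 &&-\lambda H\bar H\big|_{z=1}\;.
\end{eqnarray}
The last term is an SU(5)-symmetric mass term on the TeV brane, with
$\lambda>0$. It imposes $H^c=\lambda\bar H$ and $\bar H^c=\lambda H$ at $z=1$.

We neglect supersymmetry breaking in the KK sector, as is appropriate if the
ordinary superpartners get their masses on the Planck brane. This assumption
matters for the LHC. With breaking on the TeV brane alone, the gluino is no
heavier than about $T/4$ \cite{NS}, and gluino searches would put the KK gluons
out of reach.

For the lightest triplet level we write $H=f_LH_C$, $\bar H^c=f_RH_C$,
$\bar H=f_L\bar H_C$ and $H^c=f_R\bar H_C$. The field equations are
\begin{equation}
\label{eom}
f_L'=-\frac cz f_L+mf_R\;,\qquad f_R'=\frac cz f_R-mf_L\;.
\end{equation}
The solution with $f_L=0$ on the Planck brane is
$f_{L,R}\propto\sqrt z\,J_{c\pm1/2}(mz)$. The mass $m$ is therefore the lowest
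positive root of
\begin{equation}
\label{mass}
J_{c-1/2}(m)=\lambda\,J_{c+1/2}(m)\;.
\end{equation}
Both chiralities of the Higgsino and both scalars have this mass. They also
share the color density
\begin{equation}
\rho(z)=f_L^2+f_R^2\;,\qquad \int_0^1\rho\,dz=1\;.
\end{equation}

The first KK gluon and the $X,Y$ bosons have mass $M\simeq jT$, where $j=2.405$
is the first zero of $J_0$. For $c=1/2$ and $1<\lambda<2$, Eq.~(\ref{mass})
gives $0.60>m/M>0.37$. A brane coupling of order one thus makes the triplet the
lightest GUT particle, and it also puts the pair threshold close to the KK
gluon.

We shall need one property of $\rho$. The ratio $r=f_L/f_R$ can be written as
\[
r=\sum_\ell \frac{2mz}{j_\ell^2-m^2z^2}\;,
\]
where the $j_\ell$ are the positive zeros of $J_{c-1/2}$, which increase with
$c$ \cite{watson}. Hence $r$ increases with $mz$ and decreases with $c$. Since
$J_1(1.43)<J_0(1.43)$, we have $r<1$ for all $c\ge1/2$ and $m\le1.43$.
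Equation (\ref{eom}) then gives
\begin{equation}
\label{order}
\frac{d\ln\rho}{dz}=\frac{2c}{z}\,\frac{1-r^2}{1+r^2}>0\;.
\end{equation}
This logarithmic derivative grows with $c$ and falls with $m$. The average over
$\rho$ of any increasing function of $z$ therefore does the same.

{\it Production of colored Higgsinos.}
We keep the color gauge interactions only. The gluon zero mode is constant in
$z$, so its couplings are the orthonormality integrals of the other modes. It
does not connect different triplet levels, and two gluons do not couple to one
KK gluon. Gluon fusion is thus point-like at tree level. Adding the standard
results \cite{born} for one Dirac fermion and two complex scalars, we have
\begin{equation}
\label{gg}
\hat\sigma_{gg}=\frac{\pi\alpha_s^2}{\hat s}
\left[\frac13\ln\frac{1+\beta}{1-\beta}-\frac{3\beta}{8}\right],
\end{equation}
where $\beta=\sqrt{1-x}$ and $x=4m^2/\hat s$.

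For $q\bar q$ annihilation we need the propagator from the Planck brane into
the bulk. The gauge kinetic term has the weight $dz/(g_*^2z)$ in the bulk and a
coefficient $\tau$ on the Planck brane. The latter absorbs the running due to
the light fields \cite{NS}. Then $1/g_s^2=\tau+L/g_*^2$, with
$L=\ln(1/\epsilon)$. We define
\begin{equation}
b=\frac{8\pi^2}{g_*^2}\;,\qquad
\delta=\frac{g_s^2}{g_*^2}=\frac{b\,\alpha_s}{2\pi}\;.
\end{equation}
Unification in this model gives $b\simeq5$ \cite{nomura}, so that
$\delta\simeq0.06$.

A transverse gauge field of momentum $p=\sqrt{\hat s}$ has a profile $V(z)$
that obeys
\begin{equation}
\label{ode}
z\left(V'/z\right)'+p^2V=0\;,\quad V(0)=1\;,\quad V'(1)=0\;.
\end{equation}
The solution is
\begin{equation}
\label{V}
V(z)=\frac{\pi pz}{2}\left[\frac{Y_0(p)}{J_0(p)}J_1(pz)-Y_1(pz)\right],
\end{equation}
and the Bessel Wronskian gives $V(1)=1/J_0(p)$. The inverse propagator on the
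Planck brane is $\tau p^2+V'(\epsilon)/(g_*^2\epsilon)$. Integrating
Eq.~(\ref{ode}) gives $V'(\epsilon)/\epsilon=p^2(L+\Pi)$, where
\begin{equation}
\label{Pi}
\Pi=\int_0^1\frac{dz}{z}(V-1)
=\frac{\pi Y_0(p)}{2J_0(p)}-\ln\frac p2-\gamma_E\;.
\end{equation}
The propagator to the point $z$ is then $g_s^2V(z)/[p^2(1+\delta\,\Pi)]$. After
folding it with $\rho$, we find that each point-like amplitude is multiplied by
\begin{equation}
\label{F}
F(\hat s)=\frac{1}{1+\delta\,\Pi}\int_0^1dz\,\rho(z)V(z)\;.
\end{equation}
The cross sections are
\begin{eqnarray}
\frac{d\hat\sigma}{d\cos\theta^*}
(q\bar q\to\widetilde h_C\overline{\widetilde h_C})
&=&\frac{\pi\alpha_s^2\beta}{9\hat s}\,|F|^2\nonumber\\
&&\times(2-\beta^2\sin^2\theta^*)\;,\label{qqf}\\
\frac{d\hat\sigma}{d\cos\theta^*}(q\bar q\to H_CH_C^*)
&=&\frac{\pi\alpha_s^2\beta^3}{18\hat s}\,|F|^2\sin^2\theta^*\;,
\end{eqnarray}
where $\theta^*$ is the scattering angle in the parton frame. The second
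formula also holds for $\bar H_C$. The sum over the multiplet is isotropic,
with
\begin{equation}
\label{R}
\hat\sigma_{q\bar q}=\frac{8\pi\alpha_s^2}{27\hat s}\,{\cal R}(\hat s)\;,
\qquad {\cal R}=\frac{3\beta}{2}\,|F|^2\;.
\end{equation}

Even for $F=1$, Eq.~(\ref{qqf}) differs from Ref.~\cite{CC2}. There the two
Weyl components are added incoherently, which gives $1+\beta^2\cos^2\theta^*$
for the angular factor. The Dirac mass term raises the integrated cross section
by $(1+x/2)/(1-x/4)$. This factor is $1.75$ at the typical value $x=0.8$. At
threshold it is 2, as is the corresponding factor in gluon fusion.

For $c=1/2$ the integral in Eq.~(\ref{F}) can be done term by term. We have
$\rho\propto\sum_\ell C_\ell m^{2\ell}z^{2\ell+1}$, with
\[
C_\ell=\frac{(-1)^\ell(2\ell)!}{4^\ell(\ell!)^3(\ell+1)!}
=1,\;-\frac14,\;\frac1{32},\;-\frac5{2304},\;\dots
\]
Let $I_\ell=\int_0^1z^{2\ell+1}V\,dz$. Using Eq.~(\ref{ode}) and integrating by
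parts twice, we obtain
\begin{eqnarray}
I_0&=&\frac{2}{p^2}\left[V(1)-V(0)\right],\nonumber\\
I_\ell&=&\frac{2\ell+2}{p^2}\left[V(1)-2\ell I_{\ell-1}\right].\label{rec}
\end{eqnarray}

Next we show that the KK gluons cannot reduce the tree-level rate below the
first resonance. For $c\ge1/2$ and $2m<p<j$,
\begin{equation}
\label{floor}
F\ge\frac{1+u/3}{1+\delta j^2u/4}\;,\qquad u=\frac1{J_0(p)}-1>0\;.
\end{equation}
In particular, $F>1$ whenever $\delta<0.23$. To derive this, write
Eq.~(\ref{ode}) as
\begin{equation}
\label{int}
V(z)=1+\frac{p^2}{2}\int_0^1\frac{dz'}{z'}\,\min(z,z')^2\,V(z')\;.
\end{equation}
Iteration gives a series in $p^2$ with positive coefficients. It converges for
$p<j$, because Eq.~(\ref{V}) is analytic in $p^2$ for $|p|<j$. Thus $V$ is
positive, and by Eq.~(\ref{int}) it is an increasing, concave function of
$z^2$. It follows that $V-1\ge z^2u$. Since $\rho$ is increasing,
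$\int\rho z^2dz\ge1/3$, and so $\int\rho V\,dz\ge1+u/3$.

For the denominator, inserting $V\le V(1)$ in Eq.~(\ref{int}) gives
$V-1\le p^2V(1)v(z)$, where $v=z^2(1-2\ln z)/4$. Hence $\Pi\le p^2/[4J_0(p)]$.
The product formula for $J_0$ implies $J_0(p)\le1-p^2/j^2$, so that
$\Pi\le j^2u/4$. This establishes Eq.~(\ref{floor}).

{\it Enhancement near the resonance.}
The denominator of Eq.~(\ref{F}) moves the first pole up by 4\%. From here on
we work to lowest order in $\delta$ and set $M=jT$. The pole term of
Eq.~(\ref{V}) is $\kappa\psi(z)M^2/(M^2-\hat s)$, where
\[
\psi=\frac{\sqrt2\,zJ_1(jz)}{J_1(j)}\;,\qquad
\kappa^2=\frac{2}{j^2J_1^2(j)}=1.283\;.
\]
Here $\psi$ is the normalized KK gluon wave function, which increases from $0$
to $\sqrt2$.

The KK gluon couples to the triplets with strength $g_*w$, where
$w=\int\rho\psi\,dz$. Its width into the Higgsino and the two scalars is
\begin{equation}
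\frac\Gamma M=\frac{g_*^2w^2}{24\pi}
\left[\frac{\beta(3-\beta^2)}2+\frac{\beta^3}2\right]=\xi\beta\;,
\quad \xi=\frac{\pi w^2}{2b}\;.
\end{equation}
Its coupling to quarks is $\kappa g_s^2/g_*$. The corresponding width,
$\alpha_s\delta\kappa^2M\simeq0.006M$, is neglected. Resumming the width gives
$F\simeq\kappa wM^2/(M^2-\hat s-i\xi\beta\hat s)$, or
\begin{equation}
\label{BW}
|F|^2\simeq\frac{\kappa^2w^2x^2}{D(x)}\;,\quad
D=(x-x_R)^2+\xi^2x_R^2(1-x)\;,
\end{equation}
with $x_R=4m^2/M^2$.

For $c=1/2$ the rest of the tower is a small correction. As $m\to0$, for
example, Eq.~(\ref{rec}) gives $F=4u/p^2$. What remains after the first pole is
subtracted is $-0.11$ at $p=0$ and $-0.14$ at $p=j$. By comparison,
$|F|\simeq9$ on the peak for $m=0.45M$.

The recursion (\ref{rec}) also holds for $\psi/\sqrt2$ at $p=j$, with boundary
values 0 and 1. The first four moments are $0.3458$, $0.2133$, $0.1524$ and
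$0.1182$. For $c=1/2$ they give $w=0.958$, $0.944$ and $0.928$ at $m/M=0.35$,
$0.45$ and $0.55$. Over this range, and with $b=5$, we may therefore use
\begin{equation}
\label{safe}
\kappa^2w^2=1.08\;,\qquad \xi=0.30\;,
\end{equation}
which underestimates Eq.~(\ref{BW}) at every $x$.

The hadronic cross section is
\begin{equation}
\label{had}
\sigma_{q\bar q}=\frac{8\pi\alpha_s^2}{27}
\int\frac{d\hat s}{\hat s^2}\,\Phi(\hat s)\,{\cal R}(\hat s)\;,
\end{equation}
where $\Phi$ is the $q\bar q$ luminosity per unit $\ln\hat s$. Its ratio to the
point-like cross section is $E=\langle|F|^2\rangle$, the average being taken
over point-like events. The Cauchy-Schwarz inequality applied to
Eq.~(\ref{BW}) gives, for any luminosity,
\[
E\ge\kappa^2w^2\,\frac{\langle x^2\rangle^2}{\langle x^2D\rangle}\;.
\]

To obtain numbers we approximate the luminosity near threshold by
$\Phi\propto\hat s^{\,1-n}$, so that the point-like rate falls as $m^{-2n}$.
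The distribution of $x$ is then proportional to $x^{n-1}\sqrt{1-x}$. Its
moments are beta functions, and we find
\begin{eqnarray}
E&\ge&\frac{\kappa^2w^2}{\bar D}\,
\frac{n(n+1)}{(n+\frac32)(n+\frac52)}\;,\label{E1}\\
\bar D&=&(\bar x-x_R)^2+\frac{\bar x(1-\bar x)}{n+\frac92}
+\xi^2x_R^2(1-\bar x)\;,\nonumber
\end{eqnarray}
where $\bar x=(n+2)/(n+\frac72)$. We shall see that $n\simeq6$ at the LHC. With
Eq.~(\ref{safe}) this gives
\begin{equation}
\label{E1n}
E\ge\frac{0.7115}{(0.8421-x_R)^2+0.01266+0.01421\,x_R^2}\;.
\end{equation}
Values are listed in Table~\ref{table1}. At $m=0.45M$ the bound is $30.9$. It
becomes 25 for $n=5$ and 35 for $n=7$.

The result at this mass hardly depends on $c$. By Eq.~(\ref{order}),
$0.92<w\le\sqrt2$ for all $c\ge1/2$. For $n=6$ and $b=5$, Eq.~(\ref{E1}) reads
$E\ge0.845w^2/(0.0137+0.0102w^4)$. Its reciprocal is convex in $w^2$, and its
values at the two ends of the range are 34 and 31. Within the one-pole form
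(\ref{BW}), $E>30$ therefore holds for every $c\ge1/2$.

With $b\simeq5$ the bulk theory is not very weakly coupled, and loops that we
have not calculated may distort the line shape. We therefore derive a second
bound that does not use Eq.~(\ref{BW}). Let ${\cal R}\ge0$ in Eq.~(\ref{had})
now describe the inclusive production of bulk states, to all orders in $g_*$
and to lowest order in $\alpha_s$. We assume that the bulk sector has no
color-octet state below $2m$ and that its colored resonances decay to the
triplets. Both statements hold at tree level for $2m<M$. Every such event then
contains a pair of stable triplets.

The optical theorem relates ${\cal R}$ to the term $b\Pi/8\pi^2$ in the inverse
gauge coupling. For a point-like multiplet, ${\rm Im}(b\Pi)=\pi\beta/2$ and
${\cal R}=3\beta/2$, which fixes the normalization
${\cal R}=(3b/\pi)\,{\rm Im}\,\Pi$. The once-subtracted dispersion relation
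gives
\begin{equation}
3b\,\Pi(s)=\sum_{\ell\ge1}\mu_\ell s^\ell\;,\qquad
\mu_\ell=\int\frac{d\hat s\,{\cal R}(\hat s)}{\hat s^{\,\ell+1}}\;.
\end{equation}
Define $M_*^2=\mu_1/\mu_2$, and let $\nu=-d\ln\Phi/d\ln\hat s$ at
$\hat s=M_*^2$. Suppose that $\nu>1$ and that $\Phi$ is convex in $1/\hat s$
above threshold, as it is for the power law with $n>2$. Then
\begin{equation}
\label{disp}
\sigma_{q\bar q}\left(\hat s<\frac{\nu M_*^2}{\nu-1}\right)
\ge\frac{8\pi\alpha_s^2}{27}\,\mu_1\,\Phi(M_*^2)\;.
\end{equation}

The proof is the classical tangent-line argument for moment problems. By
convexity,
\[
\Phi(\hat s)\ge\Phi(M_*^2)
\left[1+\nu\left(\frac{M_*^2}{\hat s}-1\right)\right].
\]
The right side is negative for $\hat s>\nu M_*^2/(\nu-1)$, so the inequality
survives if $\Phi$ is set to zero there. Now integrate it against
${\cal R}\,d\hat s/\hat s^2$. The term proportional to $\nu$ gives
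$M_*^2\mu_2-\mu_1=0$, and Eq.~(\ref{disp}) follows.

Only two constants at zero momentum enter this bound. The width, the line shape
and the triplet profile do not. At tree level, Eqs.~(\ref{Pi}) and (\ref{int})
give
\[
\Pi=p^2\!\int_0^1\! v\,\frac{dz}z+p^4\!\int_0^1\! v^2\,\frac{dz}z+\dots
=\frac{p^2}4+\frac{5p^4}{128}+\dots
\]
Hence $\mu_1=3b/(4T^2)$ and $M_*^2=32T^2/5$. Beyond tree level these two
relations can be taken to define $b$ and $T$. For the power law the point-like
integral is $\frac32B(n,\frac32)(4m^2)^{-n}$, where $B$ is the beta function,
and we obtain
\begin{equation}
\label{E2}
E\ge\frac{16\,b}{5B(n,\frac32)}\left(\frac{5m^2}{8T^2}\right)^n .
\end{equation}
For $n=6$, $b=5$ and $m=0.45jT$ this is $E\ge43$. Here $\nu=5$, so the bound
counts only events with $\hat s<8T^2$. In these events the triplets have
$\beta\gamma<0.85$ in the parton frame. Broadening the resonance at fixed
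$\mu_1$ and $\mu_2$ can neither remove this rate nor shift it to fast
particles.

{\it Detection of colored Higgsinos.}
A small splitting between the Higgsino and the scalars does not affect the
counting. The heavier state either is stable in the detector or decays to the
lighter one with almost the same velocity. For a direct comparison we adopt the
criteria of Ref.~\cite{CC2}:
\begin{itemize}
\item[(i)] a track must have $0.25<\beta\gamma<0.85$ and $|\eta|<2.5$,
\item[(ii)] a triplet forms a charged hadron with probability $1/2$, and its
track is found with efficiency $0.8$, and
\item[(iii)] ten events are required in 100 fb$^{-1}$.
\end{itemize}
The form factor depends only on $\hat s$, so the efficiency at fixed $\hat s$
is the same as for point-like production.

For events with two accepted tracks, one can bound the gain without knowing the
parton distributions or the detector response. The sum of the two energies is
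at least $\sqrt{\hat s}$, so the velocity cut implies $x>0.58$. By
Eq.~(\ref{BW}), $|F|^{-2}$ is convex in $1/x$, and $|F|^2$ is smallest at an
end of this range. For $m=0.42M$ the end values are $10.5$ and $12.5$. The
two-track $q\bar q$ rate is then more than ten times the point-like one.

The larger gain at $m=0.45M$ also survives the velocity window, which we impose
here in the parton frame. For $n=6$, a fraction $0.140$ of the point-like
events lies below the window, where $|F|^2<46.3$ with the values (\ref{safe}).
A fraction $0.079$ lies above it, where $|F|^2<4.8$. The enhancement inside the
window is therefore at least
\[
\frac{30.9-0.140\times46.3-0.079\times4.8}{0.781}>30\;.
\]

We now convert $E$ into a mass reach. This step is an estimate, since we have
performed no convolution with parton distributions and no detector simulation.
For a nearly degenerate multiplet, Table I of Ref.~\cite{CC2} has 740, 243, 87
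and 33 events with one or two tracks at $m=1.0$, $1.2$, $1.4$ and $1.6$ TeV.
These rates fall as $e^{-m/\Lambda}$ with $\Lambda\simeq0.2$ TeV, and we
extrapolate this behavior. It gives $n=m/2\Lambda\simeq6$ at $m=2.4$ TeV, the
value used above.

The same extrapolation gives ten events at $1.84$ TeV. This becomes
$m_0\simeq1.95$ TeV once the Dirac mass term is restored. If a fraction $f_q$
of the point-like signal comes from $q\bar q$ annihilation, the reach with KK
gluons is
\begin{equation}
\label{reach}
m_{\rm max}\simeq m_0+\Lambda\ln\left(1-f_q+f_qE\right).
\end{equation}
Equations (\ref{gg}) and (\ref{R}) show that
$\hat\sigma_{q\bar q}>\hat\sigma_{gg}$ throughout the velocity window, even for
$F=1$. We take $f_q=1/2$. This is conservative as long as the $q\bar q$
luminosity is not below the $gg$ luminosity at $\sqrt{\hat s}\simeq5$ TeV.

The results are shown in Table~\ref{table1}. The reach is about 2.5 TeV for
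$m=0.45M$, which corresponds to $M\simeq5.5$ TeV. It depends only
logarithmically on the inputs: halving either $f_q$ or $b$ lowers it by about
$0.15$ TeV.

Such a KK gluon would be hard to see in dijets. Its production rate is
$\delta\kappa^2\simeq0.08$ of that of an octet with coupling $g_s$, and only
about 5\% of its decays are to quarks. It would instead appear as a peak in the
invariant mass of two MCPs.

{\it Conclusions.}
The colored Higgsinos and Higgs bosons of the AdS model are not produced as
point-like particles. Their tree-level $q\bar q$ amplitudes carry the form
factor (\ref{F}), which exceeds one below the first KK gluon for every
$c\ge1/2$. For a brane mass term of order one the production is resonant. At
$m=0.45M$, with $b=5$ and a power-law luminosity of the LHC slope, the resummed
amplitude raises the $q\bar q$ rate by a factor of more than 30. The dispersive
bound gives a factor of more than 40 without reference to the line shape.

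The estimated sensitivity with 100 fb$^{-1}$ then increases from just under
2 TeV to about 2.5 TeV. The gain is small for $m\ll M$, and it is absent in
four-dimensional models with elementary triplets. We do not claim an exclusion
limit, which would need the trigger and timing efficiencies of the experiments.
They can obtain one by reweighting point-like $q\bar q$ samples with
$|F(\hat s)|^2$.

\begin{table}[t]
\caption{\label{table1}\small
Lower bounds on the enhancement $E$ of the $q\bar q$ rate for $b=5$ and $n=6$.
The coupling $\lambda$ and Eq.~(\ref{E1n}) refer to $c=1/2$. Equation
(\ref{E2}) applies only for $2m<M$. The last column is the estimated LHC reach
with 100 fb$^{-1}$ from Eqs.~(\ref{E1n}) and (\ref{reach}). The point-like
reach on the same basis is $1.95$ TeV.}
\medskip
\begin{ruledtabular}
\begin{tabular}{ccccc}
$m/M$ & $\lambda$ & Eq.~(\ref{E1n}) & Eq.~(\ref{E2}) & $m_{\rm max}$ (TeV)\\
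\hline
$0.35$ & $2.16$ & $5.0$  & $2.1$  & $2.2$\\
$0.40$ & $1.83$ & $11.9$ & $10.5$ & $2.3$\\
$0.45$ & $1.56$ & $30.9$ & $43$   & $2.5$\\
$0.50$ & $1.34$ & $13.7$ & --     & $2.3$\\
$0.55$ & $1.15$ & $4.2$  & --     & $2.1$
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{thebibliography}{99}
\bibitem{georgi} H. Georgi and S. L. Glashow, Phys. Rev. Lett. {\bf 32}, 438
(1974).
\bibitem{susy-gut} S. Dimopoulos and H. Georgi, Nucl. Phys. B {\bf 193}, 150
(1981); N. Sakai, Z. Phys. C {\bf 11}, 153 (1981).
\bibitem{dvali} G. Dvali, Phys. Lett. B {\bf 287}, 101 (1992);
{\bf 372}, 113 (1996).
\bibitem{dvali26} G. Dvali, M. Ettengruber, A. Jankowsky and T. Zhang,
arXiv:2611.03783.
\bibitem{kawamura} Y. Kawamura, Prog. Theor. Phys. {\bf 105}, 999 (2001).
\bibitem{GNS} W. D. Goldberger, Y. Nomura and D. R. Smith,
arXiv:hep-ph/0209158.
\bibitem{pomarol} A. Pomarol, Phys. Rev. Lett. {\bf 85}, 4004 (2000).
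\bibitem{RS} L. Randall and R. Sundrum, Phys. Rev. Lett. {\bf 83}, 3370 (1999).
\bibitem{CC1} K. Cheung and G.-C. Cho, arXiv:hep-ph/0212063.
\bibitem{CC2} K. Cheung and G.-C. Cho, arXiv:hep-ph/0306068.
\bibitem{nnlo} M. Czakon, P. Fiedler and A. Mitov, Phys. Rev. Lett. {\bf 110},
252004 (2013); W. Beenakker {\it et al.}, arXiv:1607.07741.
\bibitem{atlas19} ATLAS Collaboration, arXiv:1902.01636.
\bibitem{run2} CMS Collaboration, arXiv:2410.09164; ATLAS Collaboration,
arXiv:2502.06694.
\bibitem{atlas26} ATLAS Collaboration, arXiv:2612.11394.
\bibitem{recast} J. Barnard, P. Cox, T. Gherghetta and A. Spray,
arXiv:1510.06405; K. Kowalska and D. Kumar, arXiv:1910.00847.
\bibitem{partners} M. Carena, A. D. Medina, B. Panes, N. R. Shah and
C. E. M. Wagner, arXiv:0712.0095; B. A. Dobrescu, K. Kong and R. Mahbubani,
arXiv:0902.0792; N. Vignaroli, arXiv:2611.31393.
\bibitem{KO} C. Kilic and T. Okui, arXiv:1001.4526.
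\bibitem{adsqcd} S. Hong, S. Yoon and M. J. Strassler, arXiv:hep-th/0409118;
H. R. Grigoryan and A. V. Radyushkin, arXiv:hep-ph/0703069.
\bibitem{CH} A. Crivellin and M. Hoferichter, arXiv:2211.12516.
\bibitem{MP} D. Marti and A. Pomarol, arXiv:hep-th/0106256.
\bibitem{NS} Y. Nomura and D. R. Smith, arXiv:hep-ph/0305214.
\bibitem{watson} G. N. Watson, {\it A Treatise on the Theory of Bessel
Functions}, 2nd ed. (Cambridge University Press, 1944), Chap. 15.
\bibitem{born} B. L. Combridge, Nucl. Phys. B {\bf 151}, 429 (1979);
S. Dawson, E. Eichten and C. Quigg, Phys. Rev. D {\bf 31}, 1581 (1985).
\bibitem{nomura} Y. Nomura, arXiv:hep-ph/0410348.
\end{thebibliography}

\end{document}
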